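\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sub}{\mathbb{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
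\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Retraction systems]{Retraction systems and the consistency of $\mathfrak{b}<\mathfrak{s}<\mathfrak{a}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce retraction systems between complete Boolean algebras and use them to define the class of retractable matrices. Such a matrix carries an unbounded family and a mad family along its rows, and a non-meager set along its columns. We show that the class is closed under Mathias forcing with a suitable ultrafilter of a single column, under ultrapowers, and under direct limits.

As an application we obtain, from one measurable cardinal, the consistency of $\bfr<\sfr<\af<\cfr$ with arbitrary regular values above $\aleph_1$. This answers a question of Brendle and Fischer.
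\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Among the unbounding number $\bfr$, the splitting number $\sfr$ and the almost disjointness number $\af$, the only inequality provable in ZFC is $\bfr\leq\af$. So there are three ways in which these cardinals could be pairwise different:
\begin{equation}\label{orders}
 \sfr<\bfr<\af,\qquad \bfr<\sfr<\af,\qquad \bfr<\af<\sfr.
\end{equation}

Models with two values have been known for a long time. Baumgartner and Dordal~\cite{BD} showed that $\sfr<\bfr$ holds in the Hechler model, and Shelah~\cite{Sh84} forced both $\aleph_1=\bfr=\af<\sfr$ and $\aleph_1=\bfr<\sfr=\af$. Larger values of $\bfr$ were reached by Brendle~\cite{Br98}, with $\af=\bfr^+$, and by Fischer and Stepr\=ans~\cite{FS}, with $\sfr=\bfr^+$. Brendle and Fischer~\cite{BF} used the matrix iterations of Blass and Shelah~\cite{BS} to force $\bfr=\af<\sfr$ with arbitrary regular values. By adding Shelah's ultrapowers of ccc posets~\cite{Sh04}, they also forced $\bfr<\sfr=\af$ with arbitrary regular values above a measurable cardinal.

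The first order in~\eqref{orders} holds, with $\sfr=\aleph_1$, in Shelah's template model~\cite{Sh04}. Larger values of $\sfr$ were obtained by Mej\'ia~\cite{Me} from a measurable cardinal, and by Fischer and Mej\'ia~\cite{FM} without it. The other two orders were asked for in~\cite{BF} and again in~\cite{FM}. To our knowledge both have remained open, even from large cardinals.

\begin{question}[Brendle and Fischer]\label{QBF}
Is $\bfr<\sfr<\af$ consistent? Is $\bfr<\af<\sfr$ consistent?
\end{question}

We answer the first question positively. The second one is not settled here.

\begin{mainthm}[Theorem~\ref{Apl1}]\label{ThmA}
Let $\mu$ be measurable, let $\mu<\kappa\leq\theta\leq\nu$ be regular cardinals with $\nu^\mu=\nu$, and let $\lambda=\lambda^\mu\geq\nu$. Then some ccc poset forces
\begin{equation}\label{values}
 \bfr=\kappa\ \leq\ \sfr=\nonM=\theta\ \leq\ \af=\covM=\dfr=\nu\ \leq\ \cfr=\lambda .
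\end{equation}
\end{mainthm}

The measurable cardinal can be collapsed, so the values need not be large.

\begin{mainthm}[Theorem~\ref{Apl2}]\label{ThmB}
Relative to a measurable cardinal, \eqref{values} is consistent for arbitrary regular $\aleph_2\leq\kappa\leq\theta\leq\nu\leq\lambda$. In particular, it is consistent that
\[ \bfr=\aleph_2<\sfr=\aleph_3<\af=\aleph_4<\cfr=\aleph_5 .\]
\end{mainthm}

The natural plan for Theorem~\ref{ThmA} is a construction of length $\nu$ in which ultrapowers destroy the small mad families and Mathias forcing with ultrafilters destroys the small splitting families. To keep $\sfr$ below $\nu$, each ultrafilter is taken from an inner model of the current extension. The lemma of Blass and Shelah~\cite{BS} provides an ultrafilter whose Mathias forcing preserves a given unbounded family over that inner model. It says nothing about forcing with the same poset over the whole extension, and restricting a poset to an inner model can create dominating reals (Pawlikowski~\cite{Pa}).

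For the eventually different real forcing, this obstacle was overcome with ultrafilter limits by Goldstern, Mej\'ia and Shelah~\cite{GMS}. Brendle, Cardona and Mej\'ia~\cite{BCM} carried such limits along a matrix iteration, and proved that matrix iterations of restricted ultrafilter-linked posets are $\kappa$-$\mathrm{Fr}$-Knaster. This property preserves strongly unbounded families of size $\kappa$. But, as they show, it also preserves Hechler's mad family of size $\kappa$, and in this way they obtain $\af=\bfr$.

We replace linkedness by an algebraic property. A \emph{retraction system} exhibits a Boolean algebra as a retract of a power of one of its complete subalgebras. A matrix of complete Boolean algebras is \emph{retractable} if each row is related in this way to each lower row, by homomorphisms that respect the columns and send certain generic reals to degenerate ones, and if there is a Cohen real over each column (Definition~\ref{DefMatrix}). A retraction system lifts ultrafilters canonically from the lower row to the upper one, and it survives Mathias forcing with the lifted ultrafilter. This leads to our main preservation result.

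\begin{mainthm}[Theorem~\ref{MathiasThm}]\label{ThmC}
For every retractable matrix $\B$ and each of its columns there is an ultrafilter $\dot U$ of the extension by that column such that $\B\ast\M(\dot U)$ is again a retractable matrix.
\end{mainthm}

The coherent ultrafilters behind a retraction system are modelled on the matrices of ultrafilters of~\cite{BCM}. The destruction of mad families by ultrapowers is due to Shelah~\cite{Sh04}. The idea of running Hechler's mad family along the rows comes from~\cite{BF}, and the final collapse is in the spirit of~\cite{GKMS}.

The paper is organized as follows.
\begin{description}
\item[Section~\ref{SecPre}] Notation, an extension lemma for homomorphisms, and basic facts about Mathias forcing and ultrapowers.
\item[Section~\ref{SecSys}] Retraction systems, retractable matrices, and the upper bounds that they force.
\item[Section~\ref{SecExt}] The proof of Theorem~\ref{ThmC} and of its analogues for ultrapowers and direct limits.
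\item[Section~\ref{SecAppl}] The proofs of Theorems~\ref{ThmA} and~\ref{ThmB}.
\item[Section~\ref{SecDisc}] Open questions.
\end{description}

\section{Preliminaries}\label{SecPre}

For the cardinal characteristics and the inequalities $\bfr\leq\af$, $\sfr\leq\nonM$ and $\covM\leq\dfr$, see~\cite{Bl}. Uncountable regular cardinals $\kappa\leq\theta$ are fixed until the end of Section~\ref{SecExt}.

We write cBa for complete Boolean algebra, and $\A\lessdot\B$ when $\A$ is a complete subalgebra of $\B$. In this case the \emph{projection} of $b\in\B$ to $\A$ is the least element of $\A$ above $b$. It is disjoint from the same elements of $\A$ as $b$ is.

\emph{Homomorphisms are only required to preserve the finitary operations.} We often use the following fact, which is seen by considering an element together with its complement:
\begin{equation}\label{dense}
\text{a homomorphism $h:\A\to\A$ with $p\leq h(p)$ on a dense set is the identity.}
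\end{equation}

A $\B$-name for a subset of $\omega$ is identified with the function $y\in{}^\omega\B$ given by $y(k)=\bv{k\in y}$. For a homomorphism $h$ we put $hy:=h\circ y$. Boolean operations on functions are pointwise, and $\bar b$ is a constant function with value $b$.

\begin{definition}[{\cite{He,BF}}]
\emph{Hechler's poset} $\He_Z$ consists of the triples $(F,n,h)$ with $F\in[Z]^{<\omega}$, $n<\omega$ and $h:F\times n\to2$. We set $(F',n',h')\leq(F,n,h)$ iff $F\subseteq F'$, $n\leq n'$, $h\subseteq h'$, and for each $k\in[n,n')$ there is at most one $z\in F$ with $h'(z,k)=1$.
\end{definition}

This poset is Knaster and adds an a.d.\ (almost disjoint) family $\{a_z:z\in Z\}$ of infinite sets. If $Z\subseteq Z'$ then $\He_Z$ is a complete subposet of $\He_{Z'}$. We let $\Co_Z$ be the poset of finite partial functions from $Z\times\omega$ to $2$.

\subsection{Filtered algebras}

\begin{definition}
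A \emph{filtered algebra} is a Boolean algebra $\A=\bigcup_{\zeta<\theta}\A^\zeta$ given with a $\lessdot$-increasing sequence of cBa's $\A^\zeta$, its \emph{levels}. No continuity is assumed. The projection to $\A^\zeta$ is denoted by $\pi^\zeta$. A \emph{morphism} $h:\A\to\B$ is a homomorphism with $h[\A^\zeta]\subseteq\B^\zeta$ for all $\zeta$.

For a non-empty set $X$, $\A^{[X]}$ is the filtered algebra whose level $\zeta$ consists of all functions from $X$ to $\A^\zeta$. Its projections are computed pointwise.
\end{definition}

The next lemma is a filtered version of Sikorski's extension theorem~\cite{Si}.

\begin{lemma}\label{Sik}
Let $\A$ and $\B$ be filtered algebras, and let $E\subseteq\A\times\B$ be closed under coordinatewise meets. Assume that
\begin{enumerate}[(i)]
\item if $(0,r)\in E$ then $r=0$, and
\item for all $(p,r)\in E$ and $\zeta<\theta$ there is $(p',r')\in E\cap(\A^\zeta\times\B^\zeta)$ with $p'\leq\pi^\zeta(p)$ and $r\leq r'$.
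\end{enumerate}
Then there is a morphism $h:\A\to\B$ such that $r\leq h(p)$ for all $(p,r)\in E$.
\end{lemma}
\begin{proof}
We may assume $(1,1)\in E$. Put $E^\eta:=E\cap(\A^\eta\times\B^\eta)$. By recursion we define an increasing sequence of homomorphisms $h^\eta:\A^\eta\to\B^\eta$ such that $r\leq h^\eta(p)$ for $(p,r)\in E^\eta$. Their union is as required.

At step $\eta$, let $G$ be $\B^\eta$-generic and consider the following subsets of the ground model algebra $\A^\eta$:
\[ \{p:\exists r\in G\ (p,r)\in E^\eta\}\qquad\text{and}\qquad \bigcup_{\zeta<\eta}\{a\in\A^\zeta:h^\zeta(a)\in G\}. \]
Both are closed under meets and omit $0$. Suppose that $p$ is in the first set, as witnessed by $r$, that $a\in\A^\zeta$ is in the second, and that $p\wedge a=0$. Take $(p',r')$ as in (ii). Then $p'\leq\neg a$, so $r\leq r'\leq h^\zeta(p')\leq\neg h^\zeta(a)$. This is impossible because $r,h^\zeta(a)\in G$.

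Hence there is a $\B^\eta$-name $\dot H$ for an ultrafilter on $\A^\eta$ containing both sets. Put $h^\eta(a):=\bv{a\in\dot H}$.
\end{proof}

\begin{corollary}\label{SikCor}
Let $\A$ and $\B$ be filtered algebras.
\begin{enumerate}[(a)]
\item Let $\Sub$ be a subalgebra of $\A$ closed under all $\pi^\zeta$. Then every homomorphism $h:\Sub\to\B$ with $h[\Sub\cap\A^\zeta]\subseteq\B^\zeta$ for all $\zeta$ extends to a morphism on $\A$.
\item For each ordinal $\gamma>0$ there is a morphism $\lim:\B^{[\gamma]}\to\B$ that sends each eventually constant function to its eventual value.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), let $E$ be the graph of $h$. For (b), apply (a) to the subalgebra of eventually constant functions.
\end{proof}

The value $\lim_{\xi<\gamma}f(\xi)$ depends only on a final segment of $f$, so we also use it for functions defined on a final segment of $\gamma$. For successor $\gamma$ it is the last value of $f$.

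\subsection{Restricted Mathias forcing}

For a free ultrafilter $U$ on $\omega$, $\M(U)$ is the $\sigma$-centered poset of pairs $(s,y)\in2^{<\omega}\times U$. Here $(t,z)\leq(s,y)$ iff $s\subseteq t$, $z\subseteq y$ and $t^{-1}\{1\}\smallsetminus|s|\subseteq y$. It adds an infinite pseudo-intersection $m$ of $U$.

Given a cBa $\B$, a \emph{$\B$-ultrafilter} is a homomorphism $u:{}^\omega\B\to\B$ that satisfies $u(\bar b)=b$ and vanishes on functions of finite support. Through $u(y)=\bv{y\in\dot U}$, this is the same thing as a $\B$-name $\dot U$ for a free ultrafilter.

Let $\A$ be a filtered algebra, $\delta<\theta$, and $u$ an $\A^\delta$-ultrafilter. Let $\dot\M(u)$ be the $\A^\delta$-name for the corresponding Mathias poset. The filtered algebra $\A[u]$ has as its level $\zeta$ the algebra $\A^\zeta$ if $\zeta<\delta$, and the completion of $\A^\zeta\ast\dot\M(u)$ if $\zeta\geq\delta$. For $s\in2^{<\omega}$ and any $y\in{}^\omega(\A^\delta)$ put
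\[ [s,y]:=\bv{\text{the characteristic function of $m$ extends $s$, and }m\smallsetminus|s|\subseteq y}. \]
The elements $a\wedge[s,y]$ with $a\in\A$ and $u(y)=1$ are called \emph{basic}. The non-zero ones correspond to the conditions of the two-step iteration, so they are dense. Each $a=a\wedge[\emptyset,\bar1]$ in $\A$ is basic. The following rules are immediate, (M3) being a consequence of (M1).
\begin{enumerate}[(M1)]
\item A basic element $a\wedge[s,y]$ is $0$ iff $a=0$.
\item If $s$ and $t$ are incomparable then $[s,y]\wedge[t,z]=0$. If $s\subseteq t$ then
\[ [s,y]\wedge[t,z]=\bigwedge\{y(k):k\geq|s|,\ t(k)=1\}\wedge[t,y\wedge z]. \]
\item The projection of a basic element $a\wedge[s,y]$ to level $\zeta$ is $\pi^\zeta(a)$ if $\zeta<\delta$, and $\pi^\zeta(a)\wedge[s,y]$ if $\zeta\geq\delta$, where $\pi^\zeta(a)$ is computed in $\A$.
\end{enumerate}

\subsection{Ultrapowers}\label{SubUlt}

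Let $\Ucal$ be a $\mu$-complete non-principal ultrafilter on a measurable cardinal $\mu$. Write $X^*:={}^\mu X/\Ucal$, and $[x_\beta]$ for the class of $\la x_\beta:\beta<\mu\ra$. The following facts are instances of \L o\'s's theorem for $L_{\mu,\mu}$ (see~\cite{Sh04,Br02}).

If $\B$ is a ccc cBa then so is $\B^*$, its countable joins are computed coordinatewise, and $\B\lessdot\B^*$ via the constant sequences. If $\A\lessdot\B$ then $\A^*\lessdot\B^*$, and the projection is computed coordinatewise.

The \emph{average} of a sequence of $\B$-names $y_\beta$ is the $\B^*$-name $k\mapsto[y_\beta(k)]$. Every $\B^*$-name for a subset of $\omega$ is an average. If $y$ and $z$ are the averages of the $y_\beta$ and of the $z_\beta$, and $R$ is a Borel relation coded in $V$, then
\begin{equation}\label{Los}
 \bv{R(y,z)}=\big[\,\bv{R(y_\beta,z_\beta)}\,\big].
\end{equation}

\section{Retraction systems}\label{SecSys}

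\subsection{Systems and lifts of ultrafilters}

\begin{definition}\label{DefSys}
Let $\A$ and $\B$ be filtered algebras with $\A^\zeta\lessdot\B^\zeta$ for all $\zeta$. A \emph{retraction} of $\B$ onto $\A$ is a morphism $\B\to\A$ that is the identity on $\A$.

A \emph{retraction system}, or just a \emph{system}, from $\B$ to $\A$ is a pair $S=(\la\varphi_x:x\in X\ra,L)$. Here each $\varphi_x$ is a retraction of $\B$ onto $\A$, and $L:\A^{[X]}\to\B$ is a morphism such that
\[ L(\la\varphi_x(b):x\in X\ra)=b\qquad\text{for all }b\in\B. \]
The \emph{lift} $Su$ of an $\A^\delta$-ultrafilter $u$ is defined on ${}^\omega(\B^\delta)$ by
\[ (Su)(y):=L(\la u(\varphi_xy):x\in X\ra). \]
\end{definition}

Since $L(\bar a)=a$ for $a\in\A$, the lift $Su$ is a $\B^\delta$-ultrafilter that extends $u$.

In forcing terms, $L$ names an increasing sequence of ultrafilters on $X$, one for each level, and $b$ is in the generic filter iff $\varphi_x(b)$ is in it for almost all $x$. So the generic filter on $\B$ is an ultrafilter limit of non-generic ultrafilters that lie in the extension by $\A$.

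We need two operations on systems.

\smallskip
\noindent\emph{Composition.} Let $T=(\la\psi_w:w\in W\ra,L')$ be a system from $\D$ to $\B$, and let $S$ be as above. Then $TS$ is the system from $\D$ to $\A$ with the retractions $\varphi_x\circ\psi_w$ and the morphism $f\mapsto L'(\la L(f(w,\cdot)):w\in W\ra)$. It satisfies
\begin{equation}\label{comp}
 (TS)u=T(Su).
\end{equation}

\noindent\emph{Limit.} Let $S_\xi$, for $\xi$ in a final segment of $\gamma$, be systems from $\B$ to $\A$ with disjoint index sets $X_\xi$ and morphisms $L_\xi$. Fix $\lim:\B^{[\gamma]}\to\B$ as in Corollary~\ref{SikCor}. Then $\lim_\xi S_\xi$ is the system with index set $\bigcup_\xi X_\xi$, the same retractions, and the morphism $f\mapsto\lim_\xi L_\xi(f{\upharpoonright}X_\xi)$. It satisfies
\begin{equation}\label{limit}
 \big((\lim\nolimits_\xi S_\xi)u\big)(y)=\lim\nolimits_\xi\,(S_\xi u)(y).
\end{equation}

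\subsection{Retractable matrices}

\begin{definition}\label{DefMatrix}
A \emph{matrix} is a ccc cBa $\B$ together with the following data.
\begin{enumerate}[(I)]
\item Complete subalgebras $\B_i^\zeta$ for $i<\kappa$ and $\zeta<\theta$, the \emph{cells}, which increase in both indices and have union $\B$.
\item A set $\Acal$ of $\B$-names for infinite subsets of $\omega$, any two of which are forced to be almost disjoint.
\item For each $i<\kappa$, $\B_{i+1}^0$-names $a_i\in\Acal$ and $c_i$ for infinite subsets of $\omega$, the $a_i$ being distinct.
\item For each $\zeta<\theta$, a $\B_0^{\zeta+1}$-name $e_\zeta$ for a member of $2^\omega$.
\end{enumerate}
By the ccc, the \emph{rows} $\B_i:=\bigcup_\zeta\B_i^\zeta$ and the \emph{columns} $\B^\zeta:=\bigcup_i\B_i^\zeta$ are complete subalgebras, and every name for a real is a name over some cell. We regard $\B_i$ as a filtered algebra with levels $\B_i^\zeta$.

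For $i<j<\kappa$, a retraction $\varphi$ of $\B_j$ onto $\B_i$ is \emph{sharp} if there is a finite $F\subseteq\Acal$ such that $\B$ forces
\[ \varphi c_i\text{ is finite}\qquad\text{and}\qquad \varphi a_i\cup\textstyle\bigcup F\text{ is cofinite}. \]
A system is \emph{sharp} if all its retractions are. The matrix is \emph{retractable} if
\begin{enumerate}[(R1)]
\item for all $i<j<\kappa$ there is a sharp system from $\B_j$ to $\B_i$, and
\item for all $\zeta<\theta$, $\B$ forces that $e_\zeta$ is a Cohen real over $V^{\B^\zeta}$.
\end{enumerate}
\end{definition}

No coherence between the systems in (R1) is required.

\begin{theorem}\label{upper}
A retractable matrix forces that $\bfr\leq\kappa$, that $\nonM\leq\theta$, and that $\Acal$ is a mad family.
\end{theorem}
\begin{proof}
By (R2), $\{e_\zeta:\zeta<\theta\}$ is non-meager.

For the other two claims, note that for every $i<\kappa$ and non-zero $b\in\B$ there is a sharp retraction $\varphi$ onto $\B_i$, defined at $b$, such that $b\wedge\varphi(b)\neq0$. Indeed, take $j>i$ with $b\in\B_j$ and a system as in (R1). As $L(\bar 0)=0$, one of its retractions has $\varphi(b)\neq0$, and then $\varphi(b\wedge\varphi(b))=\varphi(b)\neq0$.

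Suppose that the functions $n\mapsto\min(c_i\smallsetminus n)$ can be bounded. Then there are $i<\kappa$, a $\B_i$-name $g$, $k<\omega$ and $b\neq0$ forcing that $c_i\cap[n,g(n))\neq\emptyset$ for all $n\geq k$. That is,
\[ b\wedge\bv{g(n)=l}\leq\bigvee_{n\leq t<l}c_i(t)\qquad(n\geq k,\ l<\omega). \]
Take $\varphi$ as above and apply it to these inequalities. It fixes $\bv{g(n)=l}$, so $\varphi(b)$ forces that $\varphi c_i$ is infinite. This contradicts sharpness.

Suppose next that $b\neq0$ forces that a $\B_i$-name $y$ is infinite and almost disjoint from all members of $\Acal$. We may assume that $b$ forces $y\cap a_i\subseteq k$, so $b\wedge y(t)\wedge a_i(t)=0$ for $t\geq k$. Take $\varphi$ as above, with sharpness witnessed by $F$. Then $\varphi(b)$ forces $y\cap\varphi a_i\subseteq k$. Hence $b\wedge\varphi(b)$ forces that $y$ is almost disjoint from the cofinite set $\varphi a_i\cup\bigcup F$, a contradiction.
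\end{proof}

Our construction starts from the following matrix.

\begin{lemma}\label{base}
If $\lambda=\lambda^{\aleph_0}\geq\theta$, then there is a retractable matrix of size $\lambda$ with $|\Acal|=\kappa$ that adds $\lambda$ Cohen reals.
\end{lemma}
\begin{proof}
Let $\K_i$ and $\Lb^\zeta$ be the completions of $\He_i\times\Co_i$ and of $\Co_\zeta\times\Co_\lambda$, respectively, and put $\Lb:=\bigcup_{\zeta<\theta}\Lb^\zeta$. Let $\B_i^\zeta$ be the completion of the product of these two posets. Let $a_i$, $c_i$ and $e_\zeta$ name the generic reals of $\He_\kappa$, $\Co_\kappa$ and $\Co_\theta$, and put $\Acal:=\{a_i:i<\kappa\}$. Only (R1) needs a proof, so fix $i<j<\kappa$.

We first find a sharp system from $\K_j$ to $\K_i$, both with the constant filtration. Let $X$ be the dense set of conditions $p=((F,n,h),c)\in\He_j\times\Co_j$ with $i\in F$. Fix such a $p$, and let $r$ be its restriction to the coordinates below $i$. Define a $\K_i$-name $a^\circ$ and a finite set $c^\circ$ by
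\[ a^\circ:=\{k<n:h(i,k)=1\}\cup\Big([n,\omega)\smallsetminus\bigcup_{z\in F\cap i}a_z\Big),\qquad c^\circ:=\{k:c(i,k)=1\}. \]
For $l<\omega$ let
\[ b_l:=(\neg r\vee p)\wedge\bv{a_i\cap l=a^\circ\cap l\text{ and }c_i\cap l=c^\circ\cap l}. \]

We claim that $b_l$ is compatible with every non-zero $a\in\K_i$. Choose $r'\leq a$ in $\He_i\times\Co_i$ that either extends $r$ or is incompatible with it, and whose first component $(F',n',h')$ has $F'\supseteq F\cap i$ and $n'\geq n,l$. Then $r'$ decides $a^\circ\cap n'$. Extend $r'$ to $p'$ by adding the coordinates ${\geq}\,i$ of $p$, as follows.
\begin{itemize}
\item In the first component, coordinate $i$ receives the set $a^\circ\cap n'$, and the other new coordinates are continued by zeros up to $n'$.
\item In the second component, coordinate $i$ is completed by zeros below $l$.
\end{itemize}
If $r'\leq r$ then $p'\leq p$, because $a^\circ\smallsetminus n$ avoids $a_z$ for $z\in F\cap i$. In either case $p'\leq a\wedge b_l$.

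By Lemma~\ref{Sik} for $E=\{(a\wedge b_l,a):a\in\K_i,\ l<\omega\}$, there is a retraction $\varphi_p:\K_j\to\K_i$ with $\varphi_p(b_l)=1$ for all $l$. Thus $\varphi_pa_i=a^\circ$ and $\varphi_pc_i=c^\circ$, so $\varphi_p$ is sharp. Also $\varphi_p(p)\geq r\neq0$. Hence $b\mapsto\la\varphi_p(b):p\in X\ra$ is injective, and by Corollary~\ref{SikCor}(a) it has a left inverse $L:{}^X\K_i\to\K_j$.

Now apply Lemma~\ref{Sik} to the sets
\[ \{(b\wedge d,\ \varphi_p(b)\wedge d):b\in\K_j,\ d\in\Lb\},\qquad \{(f\wedge\bar d,\ L(f)\wedge d):f\in{}^X\K_i,\ d\in\Lb\}. \]
Condition (i) holds because the two factors of a product are independent, and (ii) is witnessed by replacing $d$ with $\pi^\zeta(d)$. We get morphisms $\B_j\to\B_i$ that extend the $\varphi_p$ and fix $\Lb$, and a morphism $\B_i^{[X]}\to\B_j$ that extends $L$ and sends $\bar d$ to $d$. By~\eqref{dense} they form a system, and it is sharp.
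\end{proof}

\section{Extensions of retractable matrices}\label{SecExt}

\begin{definition}
A matrix $\D$ \emph{extends} a matrix $\B$ if the following hold.
\begin{enumerate}[(E1)]
\item $\B\lessdot\D$, $\B_i^\zeta\subseteq\D_i^\zeta$, and the projection of any $b\in\B$ to $\D_i^\zeta$ lies in $\B_i^\zeta$. Moreover $\Acal^\B\subseteq\Acal^\D$, and the names $a_i$, $c_i$, $e_\zeta$ are the same.
\item For $i<j<\kappa$, every retraction of $\B_j$ onto $\B_i$ extends to a retraction of $\D_j$ onto $\D_i$.
\end{enumerate}
\end{definition}

Note that (E1) is transitive, and that an extension of a sharp retraction is sharp.

\subsection{Mathias forcing over a column}

Fix $\delta<\theta$.

\begin{lemma}\label{functor}
Let $h:\A\to\B$ be a morphism, $u$ an $\A^\delta$-ultrafilter and $v$ a $\B^\delta$-ultrafilter. Then $h$ extends to a morphism $\hat h:\A[u]\to\B[v]$ such that
\[ \hat h([s,y])\geq[s,hy]\qquad\text{whenever }u(y)=1. \]
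\end{lemma}
\begin{proof}
Let $E$ consist of the pairs $(a\wedge[s,y],\ h(a)\wedge[s,hy])$ with $a\in\A$, $s\in2^{<\omega}$ and $u(y)=1$. Rule (M2) involves only finitary operations, which $h$ preserves, so $E$ is closed under meets. Condition (i) of Lemma~\ref{Sik} follows from (M1). By (M3), condition (ii) is witnessed by the pair given by $(\pi^\zeta(a),\emptyset,\bar1)$ if $\zeta<\delta$, and by $(\pi^\zeta(a),s,y)$ if $\zeta\geq\delta$. The resulting morphism has $\hat h(a)\geq h(a)$ for all $a\in\A$, so it extends $h$.
\end{proof}

The lemma assumes no relation between $u$ and $v$, so $[s,hy]$ may be $0$. When one ultrafilter is the lift of the other, these inequalities recover the whole system.

\begin{mainlemma}\label{main}
Let $S=(\la\varphi_x:x\in X\ra,L)$ be a system from $\B$ to $\A$, $u$ an $\A^\delta$-ultrafilter, and $v:=Su$. Let $\hat\varphi_x:\B[v]\to\A[u]$ be given by Lemma~\ref{functor}. Then there is a morphism $\hat L:\A[u]^{[X]}\to\B[v]$ such that
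\[ \hat L(\la\hat\varphi_x(d):x\in X\ra)=d\qquad\text{for all }d\in\B[v]. \]
\end{mainlemma}
\begin{proof}
Forcing with ${}^X(\A^\zeta)$ amounts to choosing some $x\in X$ and then forcing with $\A^\zeta$. So a ${}^X(\A^\delta)$-name is a family $\la y_x\ra_x$ of $\A^\delta$-names, and $u'(\la y_x\ra_x):=\la u(y_x)\ra_x$ defines a ${}^X(\A^\delta)$-ultrafilter. For the same reason $\A[u]^{[X]}=\A^{[X]}[u']$, with $[s,\la y_x\ra_x]=\la[s,y_x]\ra_x$.

Let $\hat L$ be obtained from $L$, $u'$ and $v$ by Lemma~\ref{functor}, and put $g(d):=\hat L(\la\hat\varphi_x(d)\ra_x)$. The homomorphism $g$ is the identity on $\B$. By~\eqref{dense} it suffices to show that $g([s,y])\geq[s,y]$ whenever $v(y)=1$.

Put $y':=\la\varphi_xy\ra_x$, $e:=u'(y')$ and $z:=y'\vee\overline{\neg e}$. Then $u'(z)=1$ and $e\wedge[s,z]\leq[s,y']$. By the definition of the lift, $L(e)=v(y)=1$. Since $S$ is a system, $Ly'=y$, and hence $Lz=y$. Using the inequality of Lemma~\ref{functor} first for the $\hat\varphi_x$ and then for $\hat L$, we get
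\[ g([s,y])\ \geq\ \hat L([s,y'])\ \geq\ L(e)\wedge\hat L([s,z])\ \geq\ [s,Lz]=[s,y].\qedhere \]
\end{proof}

We next find one ultrafilter that is a lift between any two rows.

\begin{lemma}\label{coherent}
Let $\B$ be a retractable matrix. There are $\B_j^\delta$-ultrafilters $u_j$ for $j<\kappa$, and sharp systems $S_{ji}$ from $\B_j$ to $\B_i$ for $i<j<\kappa$, such that $u_j=S_{ji}u_i$.
\end{lemma}
\begin{proof}
Fix sharp systems $T_{jk}$ from $\B_j$ to $\B_k$ for $k<j<\kappa$. Let $S_{ii}$ be the trivial system consisting of the identity of $\B_i$. We proceed by recursion on $j$, starting with an arbitrary $u_0$. For $j>0$ fix one morphism $\lim:\B_j^{[j]}\to\B_j$ as in Corollary~\ref{SikCor}, and put
\[ u_j(y):=\lim_{k<j}\,(T_{jk}u_k)(y),\qquad S_{ji}:=\lim_{i\leq k<j}T_{jk}S_{ki}\quad(i<j). \]
By~\eqref{comp}, \eqref{limit} and the induction hypothesis, $S_{ji}u_i=u_j$.

The system $T_{jk}S_{ki}$ is sharp for each $k\in[i,j)$. For $k=i$ it is $T_{ji}$. For $k>i$, the retractions of $T_{jk}$ fix $a_i$ and $c_i$, and those of $S_{ki}$ are sharp. So $S_{ji}$ is sharp.
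\end{proof}

\begin{theorem}\label{MathiasThm}
Let $\B$ be a retractable matrix and $\delta<\theta$. There is a $\B^\delta$-ultrafilter $u$ such that the completion $\D$ of $\B\ast\dot\M(u)$ is a retractable matrix extending $\B$, with the same $\Acal$. Moreover, $\D$ adds
\begin{enumerate}[(a)]
\item an infinite set that is not split by any set in $V^{\B^\delta}$, and
\item for each $i<\kappa$, a dominating real over $V^{\B_i^\delta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $u_i$ and $S_{ji}$ from Lemma~\ref{coherent}. The $u_i$ increase, so $u:=\bigcup_iu_i$ is a $\B^\delta$-ultrafilter. Clearly $\D$ is ccc and (a) holds.

Put $\D_i:=\B_i[u_i]$. This is the completion of the poset $P_i$ of triples $(b,s,y)$ with $0\neq b\in\B_i$, $s\in2^{<\omega}$ and $u_i(y)=1$, ordered as a two-step iteration. Likewise, $\D$ is the completion of $\bigcup_iP_i$. Write $p^{(i)}$ for the basic element of $\D_i$ given by $p\in P_i$.

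Let $i<j$. We check that $P_i$ is a complete subposet of $P_j$. By (M1) and (M2), compatibility is the same in both posets. If $\varphi$ is any retraction of $\B_j$ onto $\B_i$, and $\hat\varphi:\D_j\to\D_i$ is given by Lemma~\ref{functor}, then
\begin{equation}\label{fix}
 \hat\varphi(q^{(j)})\geq q^{(i)}\qquad\text{for all }q\in P_i.
\end{equation}
Given $p\in P_j$, Main Lemma~\ref{main} yields a retraction $\varphi$ of $S_{ji}$ with $\hat\varphi(p^{(j)})\neq0$. Every $q\in P_i$ with $q^{(i)}\leq\hat\varphi(p^{(j)})$ is compatible with $p$, because $\hat\varphi(p^{(j)}\wedge q^{(j)})\geq q^{(i)}\neq0$. So $p$ has a reduction in $P_i$.

We may therefore regard the $\D_i$ as an increasing sequence of complete subalgebras of $\D$. Their levels $\D_i^\zeta$ increase in both indices, and have union $\D$ by the ccc. They are the cells of $\D$.

By (M1), an element $b\in\B$ is disjoint from a basic element $a\wedge[s,y]$ iff $b\wedge a=0$. This gives (E1). By~\eqref{fix} and~\eqref{dense}, each $\hat\varphi$ is a retraction of $\D_j$ onto $\D_i$. This gives (E2) and, by Main Lemma~\ref{main} applied to $S_{ji}$, also (R1).

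For (R2), the columns below $\delta$ have not changed. If $\zeta\geq\delta$, the Mathias poset belongs to $V^{\B^\zeta}$ and $m$ is generic for it over $V^{\B^\zeta}[e_\zeta]$. By the product lemma, $e_\zeta$ is Cohen over $V^{\B^\zeta}[m]=V^{\D^\zeta}$.

It remains to prove (b). Let $\rho(k):=\max\big((c_i\cap[0,k])\cup\{0\}\big)$. Given a $\B_i^\delta$-name $f$ for a non-decreasing function, let $y$ name the set $\{k:f(\rho(k))\leq k\}$. Each $y(k)$ is a finite Boolean combination of values of $c_i$ and of elements of $\B_i^\delta$. So, for a retraction $\varphi$ of $S_{i+1,i}$, the name $\varphi y$ is defined in the same way from $f$ and $\varphi c_i$. As $\varphi c_i$ is finite, $\varphi y$ is forced to be cofinite, and $u_i(\varphi y)=1$. Hence $u_{i+1}(y)=1$, so $m\subseteq^*y$ is forced.

The function $g(n):=\min\{k\in m:\rho(k)\geq n\}$ does not depend on $f$. For almost all $n$ we have $g(n)\in y$, and then $f(n)\leq f(\rho(g(n)))\leq g(n)$.
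\end{proof}

\subsection{Ultrapowers}

\begin{theorem}\label{UltThm}
Let $\mu<\kappa$ be measurable and let $\B$ be a retractable matrix. Equip $\B^*$ with the cells $(\B_i^\zeta)^*$ and with the set $\Acal^*$ of averages of sequences from $\Acal$. Then $\B^*$ is a retractable matrix extending $\B$.
\end{theorem}
\begin{proof}
As $\kappa$ and $\theta$ are regular and above $\mu$, the cells cover $\B^*$, and the rows and columns of $\B^*$ are the ultrapowers of those of $\B$. By Subsection~\ref{SubUlt}, $\B^*$ is a matrix and (E1) holds. A $(\B^\zeta)^*$-name for a nowhere dense subtree of $2^{<\omega}$ is an average of such $\B^\zeta$-names, so (R2) follows from~\eqref{Los}.

For any sequence $\la\psi_\beta:\beta<\mu\ra$ of retractions of $\B_j$ onto $\B_i$, the map $[b_\beta]\mapsto[\psi_\beta(b_\beta)]$ is a retraction of $\B_j^*$ onto $\B_i^*$. Constant sequences give (E2). Suppose that each $\psi_\beta$ is sharp, as witnessed by $F_\beta$. Almost all $F_\beta$ have the same size, so by enumerating them and taking averages we get a finite subset of $\Acal^*$. By~\eqref{Los}, it witnesses that the new retraction is sharp.

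Now let $(\la\varphi_x:x\in X\ra,L)$ be a sharp system from $\B_j$ to $\B_i$. Each $[x_\beta]\in X^*$ gives a sharp retraction, built from $\la\varphi_{x_\beta}:\beta<\mu\ra$. Identify $[f_\beta]\in(\B_i^{[X]})^*$ with the function $[x_\beta]\mapsto[f_\beta(x_\beta)]$. This embeds $(\B_i^{[X]})^*$ into $(\B_i^*)^{[X^*]}$, and the embedding commutes with the projections. By Corollary~\ref{SikCor}(a), the homomorphism $[f_\beta]\mapsto[L(f_\beta)]$ extends to a morphism $L^*:(\B_i^*)^{[X^*]}\to\B_j^*$.

The images of $b=[b_\beta]$ under the new retractions form the function $[f_\beta]$ with $f_\beta=\la\varphi_x(b_\beta):x\in X\ra$. Since $L^*$ sends this function to $b$, (R1) holds.
\end{proof}

\subsection{Direct limits}

Let $\gamma$ be a limit ordinal and let $\la\B(\xi):\xi<\gamma\ra$ be a sequence of matrices. Call it a \emph{chain} if each $\B(\xi+1)$ extends $\B(\xi)$, and at each limit $\eta<\gamma$ the matrix $\B(\eta)$ is the direct limit of the earlier ones, in the following sense.

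The \emph{direct limit} $\B(\gamma)$ of a chain is the completion of $\bigcup_\xi\B(\xi)$, with $\Acal(\gamma):=\bigcup_\xi\Acal(\xi)$. It is the finite support iteration of the ccc quotients $\B(\xi+1)/\B(\xi)$, so it is ccc. By (E1), the projection of any $b\in\B(\xi)$ to $\B_i^\zeta(\eta)$ is the same for all $\eta\in[\xi,\gamma)$. Hence $\bigcup_\xi\B_i^\zeta(\xi)$ is a regular subalgebra of $\B(\gamma)$. Its completion is the cell $\B_i^\zeta(\gamma)$. By the ccc these cells cover $\B(\gamma)$, and (E1) holds between each $\B(\xi)$ and $\B(\gamma)$.

\begin{theorem}\label{LimThm}
The direct limit of a chain of retractable matrices is retractable.
\end{theorem}
\begin{proof}
Fix $i<j<\kappa$. Any retraction of $\B_j(\xi)$ onto $\B_i(\xi)$ can be extended successively to all stages $\eta\leq\gamma$. At successor stages use (E2). At a limit $\eta$, the union of the earlier retractions is defined on a subalgebra closed under the projections. It extends to a morphism $\B_j(\eta)\to\B_i(\eta)$ by Corollary~\ref{SikCor}(a), and this is a retraction by~\eqref{dense}.

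For each $\xi<\gamma$ take a sharp system $(\la\varphi_x:x\in X_\xi\ra,L_\xi)$ from $\B_j(\xi)$ to $\B_i(\xi)$, with the $X_\xi$ disjoint. Extend each $\varphi_x$ to stage $\gamma$. By Corollary~\ref{SikCor}(a), extend each $L_\xi$ to a morphism $\B_i(\gamma)^{[X_\xi]}\to\B_j(\gamma)$. Put $X:=\bigcup_\xi X_\xi$ and
\[ L(f):=\lim_{\xi<\gamma}L_\xi(f{\upharpoonright}X_\xi)\qquad\text{for }f\in\B_i(\gamma)^{[X]}. \]
If $b\in\B_j(\xi_0)$ then $L_\xi(\la\varphi_x(b):x\in X_\xi\ra)=b$ for all $\xi\geq\xi_0$, so $L(\la\varphi_x(b):x\in X\ra)=b$. By~\eqref{dense} the same holds for all $b\in\B_j(\gamma)$. This proves (R1).

For (R2), suppose that a non-zero $b\in\B(\xi)$ forces $e_\zeta\in[T]$, where $T$ is a $\B_i^\zeta(\gamma)$-name for a nowhere dense tree. Let $\pi$ be the projection to $\B_i^\zeta(\gamma)$, and define a name $T'$ by
\[ \bv{t\in T'}:=\pi(b\wedge\bv{t\subseteq e_\zeta})\qquad(t\in2^{<\omega}). \]
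By (E1), $T'$ is a $\B_i^\zeta(\xi)$-name. Since $\bv{t\in T'}\leq\bv{t\in T}$, it names a nowhere dense tree. But $b$ forces $e_\zeta\in[T']$, which contradicts (R2) for $\B(\xi)$.
\end{proof}

\section{Applications}\label{SecAppl}

\begin{theorem}\label{Apl1}
Let $\mu$ be measurable, let $\mu<\kappa\leq\theta\leq\nu$ be regular with $\nu^\mu=\nu$, and let $\lambda=\lambda^\mu\geq\nu$. Then there is a ccc cBa $\B$ that forces $\bfr=\kappa$, $\sfr=\nonM=\theta$, $\af=\covM=\dfr=\nu$ and $\cfr=\lambda$. In addition, it forces:
\begin{itemize}
\item[$(*)$] Let $\la x_\beta:\beta<\mu\ra$ be a sequence of infinite subsets of $\omega$, and let $Z\subseteq\mathcal P(\omega)$ have size ${<}\nu$. Then some infinite $y\subseteq\omega$ is almost disjoint from every $z\in Z$ for which $z\cap x_\beta$ is infinite for at most one $\beta$.
\end{itemize}
\end{theorem}
\begin{proof}
Partition $\nu$ into cofinal sets $I$ and $I_\delta$ for $\delta<\theta$. We define retractable matrices $\B(\xi)$ for $\xi\leq\nu$, starting with the matrix of Lemma~\ref{base}.
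\begin{enumerate}[(I)]
\item If $\xi\in I_\delta$, obtain $\B(\xi+1)$ from $\B(\xi)$ and $\delta$ by Theorem~\ref{MathiasThm}.
\item If $\xi\in I$, let $\B(\xi+1):=\B(\xi)^*$, as in Theorem~\ref{UltThm}.
\item At limits take the direct limit, as in Theorem~\ref{LimThm}.
\end{enumerate}
Put $\B:=\B(\nu)$. By induction, $|\B(\xi)|=\lambda$ and $|\Acal(\xi)|\leq\nu$. Thus $\B$ forces $\cfr=\lambda$. By Theorem~\ref{upper} it forces $\bfr\leq\kappa$, $\sfr\leq\nonM\leq\theta$ and $\af\leq\nu$.

Every real of $V^\B$ lies in the extension by some $\B_i^\delta(\xi)$ with $\xi<\nu$. So any set of fewer than $\theta$ reals is contained in $V^{\B^\delta(\xi)}$ for some $\delta<\theta$ and $\xi\in I_\delta$. By Theorem~\ref{MathiasThm}(a) it is not a splitting family, and hence $\sfr\geq\theta$.

Likewise, any set of fewer than $\kappa$ reals is contained in $V^{\B_i^\delta(\xi)}$ for some $i<\kappa$, $\delta<\theta$ and $\xi\in I_\delta$. It is therefore bounded by one of the $\nu$ dominating reals given by Theorem~\ref{MathiasThm}(b). This shows that $\bfr\geq\kappa$ and $\dfr\leq\nu$. As in any finite support iteration with cofinally many atomless iterands, Cohen reals over each $V^{\B(\xi)}$ appear at later limit stages. So $\nu\leq\covM\leq\dfr$.

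The proof of $(*)$ is Shelah's averaging argument~\cite{Sh04}. By the ccc and the regularity of $\nu$, there is $\xi\in I$ such that the $x_\beta$ are given by a ground model sequence of $\B(\xi)$-names for infinite sets, and every member of $Z$ has a $\B(\xi)$-name. Let $y$ be the average of the names $x_\beta$. By~\eqref{Los}, it is a $\B(\xi+1)$-name for an infinite set.

Given a $\B(\xi)$-name $z$, let $e\in\B(\xi)$ be the Boolean value of ``$z\cap x_\beta$ is infinite for at most one $\beta$''. The elements $e\wedge\bv{z\cap x_\beta\text{ is infinite}}$ are pairwise disjoint, so all but countably many of them are $0$. By~\eqref{Los}, $e$ forces that $z\cap y$ is finite. This proves $(*)$.

Finally, let $A$ be an infinite a.d.\ family of size ${<}\nu$ in $V^\B$. If $|A|<\kappa$ then $A$ is not maximal, because $\bfr\leq\af$. Otherwise apply $(*)$ to $Z=A$ and to $\mu$ distinct members of $A$. Hence $\af\geq\nu$.
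\end{proof}

Collapsing a cardinal creates new a.d.\ families even when it adds no reals. Property $(*)$ takes care of them.

\begin{theorem}\label{Apl2}
Assume GCH, let $\mu$ be measurable, and let $\Q$ be the poset of countable partial functions from $\omega_1$ to $\mu$. Then the following holds in $V^\Q$. For all regular $\aleph_2\leq\kappa\leq\theta\leq\nu$ and every cardinal $\lambda\geq\nu$ of cofinality at least $\aleph_2$, some ccc poset forces~\eqref{values}.
\end{theorem}
\begin{proof}
The poset $\Q$ is $\sigma$-closed, has size $\mu$, and forces $\aleph_2=(\mu^+)^V$. So $\kappa,\theta,\nu,\lambda$ satisfy the hypotheses of Theorem~\ref{Apl1} in $V$. Let $\B\in V$ be given by that theorem. By Easton's lemma, $\B$ is still ccc in $V^\Q$, and $\Q$ adds no reals to $W:=V^\B$. It suffices to check~\eqref{values} in $W[H]$, where $H$ is $\Q$-generic over $W$.

Since $W$ and $W[H]$ have the same reals and the same cardinals above $\mu$, we have $\cfr=\lambda$, and all the upper bounds persist. As $|\Q|=\mu$, every set of reals $A\in W[H]$
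\begin{enumerate}[(i)]
\item is contained in a set $Z\in W$ whose size in $W$ is at most $\max\{|A|,\mu\}$, and
\item is the union of at most $\mu$ sets from $W$, namely $\{x:q\Vdash x\in\dot A\}$ for $q\in H$.
\end{enumerate}
For $\bfr$, $\sfr$, $\nonM$, $\covM$ and $\dfr$, a superset of a witness is a witness. So (i) shows that these cardinals do not decrease.

Let $A\in W[H]$ be an infinite a.d.\ family of size ${<}\nu$. As $\bfr=\kappa$, we may assume that $|A|\geq\kappa$. By (ii), there is in $W$ a sequence $\la x_\beta:\beta<\mu\ra$ of distinct members of $A$. Apply $(*)$ in $W$ to this sequence and to a set $Z$ as in (i). The resulting $y$ is almost disjoint from every member of $A$. Hence $\af=\nu$.
\end{proof}

A measurable cardinal is consistent with GCH if it is consistent at all, so Theorem~\ref{ThmB} follows.

\section{Discussions}\label{SecDisc}

After Theorem~\ref{ThmA}, one of the three orders in~\eqref{orders} is left.

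\begin{question}[\cite{BF}]
Is $\bfr<\af<\sfr$ consistent?
\end{question}

Our construction cannot give this order. Each Mathias real is unsplit only over a bounded stage of the chain, and the Cohen reals added at limit stages form a splitting family of size $\nu$.

The measurable cardinal is needed only for the lower bound on $\af$. For $\sfr<\bfr<\af$ it was eliminated in~\cite{FM} by iterating along a template. We do not know how to do this in the presence of the ultrafilters of Lemma~\ref{coherent}.

\begin{question}
Is $\bfr<\sfr<\af$ consistent relative to ZFC alone?
\end{question}

Theorem~\ref{ThmB} requires $\bfr\geq\aleph_2$, and the value $\aleph_1$ may really be different. Shelah's inequality $\dfr<\af$ is consistent with $\dfr=\aleph_2$~\cite{Sh04}, whereas Pelayo G\'omez~\cite{PG} recently proved in ZFC that $\dfr=\aleph_1$ implies $\af=\aleph_1$.

\begin{question}
Is $\aleph_1=\bfr<\sfr<\af$ consistent?
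\end{question}

\end{document}
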